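# Completely regular codes of bounded strength in Johnson graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the completely regular codes of strength at most $t$ and arbitrary covering radius in the Johnson graphs $J(n,w)$, $n\ge 2w$, when $w$ is large in terms of $t$. They form five explicit families, all of strength $0$ or $1$. In particular, the block size of a completely regular design of strength $t\ge2$ is bounded by a function of $t$. For covering radius $1$ we obtain the bound $260(t+1)^6$.

## 1. Introduction

This paper addresses the classification of completely regular codes in Johnson graphs, a problem that goes back to Delsarte [1]. Such codes are also called completely regular designs [9], and those of covering radius $1$ are the cells of equitable $2$-partitions. Delsarte's conjecture on perfect codes was recently proved [2], but the wider class is far from being described.

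Progress has been made one strength at a time. Meyerowitz [10] found all codes of strength $0$. Martin [8] found those of strength $1$ and minimum distance at least $2$. For minimum distance $1$, the codes of strength $1$ are known when $w=3$, when the covering radius is $w-1$, and in most cases when $w=4$ [3, 14]. The closest result to ours concerns covering radius $1$.

**Theorem 1** (Vorob'ev [17]). *Let $w\ge7$ and $n\ge2w$. Equitable $2$-partitions of $J(n,w)$ whose cells have strength $1$ exist only for $n=2w$, and there are four of them up to equivalence.*

To our knowledge, strength $1$ remained open for general $w$ and general covering radius. For a fixed strength $t\ge2$, it was not known whether $w$ can be arbitrarily large, even for covering radius $1$. We settle the first problem for all large $w$, and answer the second question negatively for every $t$ and every covering radius (Theorem 6).

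Our starting point is the method of Mogilnykh, Taranenko and Vorob'ev [11] for Hamming graphs, developed earlier in [12, 17]. One takes partial differences of the eigenfunction of a code, lists their possible forms using the fact that they have small degree and few values, and reassembles the code. For arbitrary strength no such list is available. We use instead that these differences depend on boundedly many points, by a theorem of Filmus and Ihringer [5].

Codes of bounded *degree* in halved cubes were recently treated in [13]. A bound on the degree bounds the covering radius, while a bound on the strength does not. Much of our work concerns large covering radius, where the differences of the eigenfunction may take many values.

Sections 2 and 3 contain definitions and facts on functions of small degree. Section 4 gives Constructions A–E. The first three are familiar orbit partitions (compare [7, 8, 10]), and Construction E is from [17]. We have not found Construction D in the literature. Bounded and large covering radii are treated in Sections 5 and 6, and the classification is stated in Section 7.

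## 2. Definitions

Throughout, $n\ge2w$. The vertices of $J(n,w)$ are the $w$-subsets of a set of $n$ *points*. Two vertices are adjacent if they differ by a *swap*, which removes one point and inserts another. We identify a vertex with its characteristic vector and write $x_S=\prod_{a\in S}x_a$ and $|x|=\sum_a x_a$. The *trace* of $x$ on a set $J$ is $x\cap J$.

Let $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$. The following facts are standard [1]. The operator $L$ has eigenspaces $V_0,\dots,V_w$ with increasing eigenvalues $\theta_k=k(n+1-k)$. The space $V_0+\dots+V_k$ has dimension $\binom nk$ and is spanned by the $x_S$ with $|S|\le k$. Its elements are the functions of *degree* at most $k$. For $n=2w$, complementation acts on $V_k$ as $(-1)^k$.

A *code* $C$ is a nonempty proper set of vertices. Let $h(x)$ be the distance from $x$ to $C$. Its maximum $\rho$ is the *covering radius*, and the sets $C_i=h^{-1}(i)$ are the *cells*. The code is *completely regular* (a CRC) if every vertex of $C_i$ has $\beta_i$ neighbours in $C_{i+1}$ and $\gamma_i$ neighbours in $C_{i-1}$, for some constants $\beta_i,\gamma_i$. The *strength* of $C$ is the largest $t$ such that its characteristic function is orthogonal to $V_1,\dots,V_t$. Equivalently, it is the largest $t$ for which $C$ is a $t$-design.

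**Proposition 1.** *Let $C$ be a CRC of strength $d-1$.*

1. *Every vertex lies on a path of length $\rho$ from $C_0$ to $C_\rho$. The* opposite code *$C_\rho$ is a CRC with the same cells and strength.*
2. *There are $u_0>\dots>u_\rho$ such that $F(x)=u_{h(x)}$ lies in $V_d$. Every function of degree at most $d$ that is constant on the cells is a linear combination of $F$ and $1$.*

*Proof.* The paths exist because $\beta_i>0$ for $i<\rho$ and $\gamma_i>0$ for $i>0$. On the functions constant on cells, $L$ acts by an irreducible tridiagonal matrix. Its eigenvalues are simple, and its eigenvectors have nonzero first and last entries. Hence its least positive eigenvalue is $\theta_d$, and $C_\rho$ also has strength $d-1$.

For an eigenvector $u$ with eigenvalue $\theta$, the numbers $\delta_i=u_{i-1}-u_i$ satisfy
$$\theta\delta_i=(\beta_{i-1}+\gamma_i)\delta_i-\beta_i\delta_{i+1}-\gamma_{i-1}\delta_{i-1}.$$
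By the Perron–Frobenius theorem, they all have the same strict sign when $\theta=\theta_d$. ∎

The *partial difference* $f_{ab}(y)=f(y\cup a)-f(y\cup b)$ is a function on $J(n-2,w-1)$, of degree at most that of $f$. More generally, take $k$ disjoint pairs $(a_i,b_i)$ and a $(w-k)$-set $y$ missing them. Adding to $y$ one point from each pair gives the $2^k$ vertices of a *$k$-cube*. The *$k$th difference* of $f$ on this cube is the alternating sum of its values. If $\deg f\le k$, the $k$th differences do not depend on $y$ and the $(k+1)$th differences vanish.

Call a function *Lipschitz* if it is integer-valued and changes by at most $1$ along each edge. A *rise of length $k$* of such a function $g$ is a pair of vertices $x,y$ at distance $k$ with $g(y)=g(x)+k$.

**Proposition 2.** *Given a rise $x,y$, any $j$ disjoint swaps from $x\setminus y$ to $y\setminus x$ increase $g(x)$ by $j$. Suppose that $\varphi(g)$ agrees with a function of degree at most $e$ on a $k$-cube spanned by such swaps. Then $\varphi$ agrees with a polynomial of degree at most $e$ on $g(x),\dots,g(x)+k$.*

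*Proof.* The new vertex is at distances $j$ and $k-j$ from $x$ and $y$, which gives the first claim. The $(e+1)$th finite differences of $\varphi$ are, up to sign, differences of $\varphi(g)$ on subcubes, so they vanish. ∎

## 3. Functions of small degree on Johnson graphs

The words "bounded" and "large" refer to the parameters fixed in a statement. All bounds are independent of $n$ and $w$.

**Theorem 2** (Filmus and Ihringer [5]). *For every $d$ there is $m$ such that, for large $w$, every $\{0,1\}$-valued function of degree at most $d$ on $J(n,w)$ depends only on the trace on some set of at most $m$ points.*

The same holds for functions with a bounded number $s$ of values, since the indicators of their level sets have degree at most $d(s-1)$.

The next lemma is a local form of the classical fact that cubes generate all null designs.

**Lemma 1.** *Let $k\le w$ and let $B$ be a ball of radius at least $k$. Suppose that $g:B\to\mathbb R$ has zero differences on all $(k+1)$-cubes in $B$. Then exactly one function of degree at most $k$ agrees with $g$ on $B$.*

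In particular, a function of degree at most $k$ that vanishes on a ball of radius $k$ is zero. Also, a function with all $(k+1)$th differences zero has degree at most $k$.

*Proof.* Let the centre be $\{1,\dots,w\}$. In each binary word, match zeros with later ones as opening and closing brackets. All unmatched ones then precede all unmatched zeros. Let $\mathcal R$ be the set of vertices with at most $k$ matched pairs. A vertex at distance $j$ from the centre has at least $j$ matched pairs, so $\mathcal R\subseteq B$. By the symmetric chain decomposition [6], exactly $\binom ni-\binom n{i-1}$ vertices have $i$ matched pairs. Thus $|\mathcal R|=\binom nk$.

If $x\in B\setminus\mathcal R$, then $k+1$ of its matched pairs span a cube. The other vertices of this cube arise from $x$ by moving ones to the left, so they lie in $B$ and have a smaller sum of elements. By induction on this sum, $g$ is determined by its values on $\mathcal R$.

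Applied to the whole graph, this shows that restriction from $V_0+\dots+V_k$ to $\mathcal R$ is injective, and hence bijective. The function of degree at most $k$ that agrees with $g$ on $\mathcal R$ is the required one. ∎

For a multilinear polynomial $G=\sum c_Sx_S$, let $G_k$ be its homogeneous part of degree $k$, and let $\partial G=\sum_a\partial G/\partial x_a$. Two points are *linked* if they belong to a common $S$ with $c_S\ne0$. We call $G$ *$m$-sparse* if each point is linked to at most $m$ others. Sparse representations also play a central role in [4].

**Lemma 2.** *Fix $d$ and $M$, and let $w$ be large. Let $G$ be an integer-valued function of degree at most $d$ that changes by at most $M$ along each edge. Then $G$ is represented by an $m$-sparse polynomial whose nonconstant coefficients are integers of absolute value at most $m$, where $m=m(d,M)$.*

*Proof.* We use induction on $d$. For $d=1$, the coefficients differ by bounded integers, and it suffices to subtract a multiple of $|x|-w$.

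Let $d\ge2$. By Theorem 2, each $G_{ab}$ depends on a set $J_{ab}$ of at most $m'$ points, with $m'$ bounded. The $d$th difference $\Delta(a_1b_1,\dots,a_db_d)$ of $G$ is a bounded integer, symmetric in the pairs. It satisfies
$$\Delta(ab,\dots)=\Delta(ab',\dots)+\Delta(b'b,\dots),$$
and it vanishes unless each pair meets the set $J_{a_jb_j}$ of every other pair.

For $S=\{a_1,\dots,a_d\}$ write $\Delta(S,b)=\Delta(a_1b_1,\dots,a_db_d)$. Choose $2d$ distinct random points $b_i,b_i'$ outside $S$, and replace the $b_i$ by the $b_i'$ one at a time. A step changes $\Delta$ only if $b_i$ or $b'_i$ lies in the set attached to another pair, which has probability $O(1/n)$. Hence there is an integer $c_S$ such that $\Delta(S,b)=c_S$ with probability $1-O(1/n)$.

By additivity, $\Delta(a_1a_1',\dots,a_da_d')$ is the alternating sum of $\Delta(S,b)$ over the $2^d$ transversals $S$ of these pairs, for any $b$ missing them. Some $b$ gives $\Delta(S,b)=c_S$ for all these $S$. Thus $G$ and $\sum c_Sx_S$ have the same $d$th differences. By Lemma 1, $G-\sum c_Sx_S$ has degree less than $d$.

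Suppose $c_S\ne0$. With probability $1-O(1/n)$ we have $\Delta(S,b)\neq0$ and $b_2\notin J_{a_1b_1}$, and so $a_2\in J_{a_1b_1}$. Thus $a_2$ lies in at least half of the sets $J_{a_1b}$. For a given $a_1$, at most $2m'$ points do so. Therefore $\sum c_Sx_S$ is $2m'$-sparse. It changes by a bounded amount along each edge, so the induction hypothesis applies to $G-\sum c_Sx_S$. ∎

Counting neighbours gives, for $|S|=k$,
$$Lx_S=\theta_kx_S-(w-k+1)\,\partial x_S. \tag{1}$$
In particular, $L$ creates no new links. The part of degree $k$ of the polynomial $\theta_eG-LG$ is
$$(e-k)(n+1-e-k)\,G_k+(w-k)\,\partial G_{k+1}. \tag{2}$$

**Lemma 3.** *Fix $m$ and let $w$ be large. Let $G$ be an $m$-sparse polynomial of degree $e\ge2$.*

1. *The function $G$ on $J(n,w)$ has degree $e$.*
2. *If $G\in V_0+V_e$, then (2) is zero for $k\ge2$ and is a multiple of $|x|$ for $k=1$.*
3. *Suppose in addition that the nonconstant coefficients are integers of absolute value at most $m$, and that $e\ge3$. Then $G_1$ is a multiple of $|x|$, and $G_k=0$ for $2\le k\le e-2$.*

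*Proof.* 1. Let $c_S\ne0$ with $|S|=e$. Pair the points of $S$ with new points that are linked neither to $S$ nor to each other. The corresponding $e$th difference is $c_S$.

2. The polynomial $\theta_eG-LG$ is $m$-sparse and constant on $J(n,w)$. By the first statement it has degree at most $1$, and then its linear coefficients are equal.

3. Put $r_k=(n+1-e-k)/(w-k)$. Call $G_k$ nontrivial if it is nonzero (for $k\ge2$) or not a multiple of $|x|$ (for $k=1$). Suppose $k<e$ and $G_k$ is nontrivial. Take a suitable coefficient in (2), or the difference of two coefficients if $k=1$. This shows that $G_{k+1}\ne0$ and that $r_k$ is a ratio of bounded integers.

If $k\le e-2$, the same argument applies to $k+1$. But
$$r_{k+1}-r_k=\frac{r_k-1}{w-k-1}>0. \tag{3}$$
For large $w$, this is too small to be a difference of two such ratios. ∎

## 4. Constructions of completely regular codes in Johnson graphs

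Let $w\ge4$. For a nonconstant Lipschitz function $H$, let $\beta(x)$ and $\gamma(x)$ count the neighbours of $x$ with larger and smaller value. If these numbers depend only on $H(x)$, the level sets of $H$ are the cells of a CRC. We say that both the lowest and the highest level are *obtained from $H$*. Levels are numbered $j=0,\dots,R$ from the lowest.

**Construction A (a subset).** Let $1\le|A|\le n/2$ and $H=|x\cap A|$. Then $R=\min(w,|A|)$ and
$$\beta_j=(w-j)(|A|-j),\qquad \gamma_j=j(n-w-|A|+j).$$

**Construction B (folding).** In Construction A, let $R\ge2$, and let $n=2w$ or $n=2|A|$. Then $\beta_j=\gamma_{R-j}$, so the levels of $\min(H,R-H)$ are the cells of a CRC.

For the next two constructions, split the points into pairs of two kinds. A pair $\{a,b\}$ of the first kind contributes $x_ax_b$ to $H$, and one of the second kind contributes $x_a+x_b-x_ax_b$. Let $f_i,g_i,z_i$ count the pairs of kind $i$ that have two, one and no points in $x$. A swap inside a pair does not change $H$. Counting the other swaps gives
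$$\beta(x)=(g_1+2f_2)(g_1+2z_2)-g_1,\qquad \gamma(x)=(g_2+2f_1)(g_2+2z_1)-g_2. \tag{4}$$

**Construction C (a perfect matching).** Let $n$ be even and let all pairs be of the first kind. Then $R=\lfloor w/2\rfloor$ and
$$\beta_j=(w-2j)(w-2j-1),\qquad\gamma_j=2j(n-2w+2j).$$

**Construction D (a matching with one twisted pair).** Let $n=2w$ and let exactly one pair be of the second kind. Suppose $H(x)=j+1$. According as this pair has $0$, $1$ or $2$ points in $x$, the triple $(f_1,g_1,z_1)$ equals
$$(j+1,\,w-2-2j,\,j),\qquad (j,\,w-1-2j,\,j),\qquad (j,\,w-2-2j,\,j+1).$$
In all three cases (4) gives
$$\beta_j=(w-1-2j)(w-2-2j),\qquad \gamma_j=4j(j+1).$$
So we obtain a CRC with $R=\lfloor(w-1)/2\rfloor$.

**Construction E (three or four points).** Let $n=2w$, let $s\in\{3,4\}$, and choose any $s$ points, numbered $1,\dots,s$. Put
$$2H=\sum_{i<s}(x_i-x_{i+1})^2-(x_1-x_s)^2.$$
The function $H$ takes the values $0$ and $1$, has degree at most $2$, and is invariant under complementation. Hence $H\in V_0+V_2$. Then $LH$ is an affine function of $H$, so both levels are CRCs.

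**Proposition 3.** *Construction A gives codes of strength $0$. Constructions B–E give codes of strength $1$.*

*Proof.* In A, a nonconstant function of degree $1$ is constant on the cells. In B–E the same is true of a function of degree at most $2$; for B take $H(R-H)$. Moreover, each code in B–E is invariant under complementation or under a group transitive on points, so it is a $1$-design. ∎

## 5. CRCs with bounded covering radius

**Theorem 3.** *Fix $d$ and $\rho_0$, and let $w$ be large. Every CRC of strength $d-1$ with $\rho\le\rho_0$ is obtained by Construction A, B or E.*

*Proof.* By Theorem 2, $F$ and $h$ depend only on the trace on a set $J$ of bounded size. We regard them as functions of $S\subseteq J$, and $F$ as a multilinear polynomial in the variables of $J$. By Lemma 3, this polynomial has degree $d$.

The neighbours of a vertex with empty trace have traces of size at most $1$. Any two such traces occur on adjacent vertices. So this vertex cannot have neighbours in two other cells, and it lies in $C_0$ or $C_\rho$. Passing to the opposite code if necessary, assume $h(\varnothing)=0$. The set $A=\{a\in J:h(\{a\})=1\}$ is nonempty, and
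$$F_1=-\delta\sum_{a\in A}x_a,\qquad \delta=u_0-u_1>0.$$
If $d=1$, this gives Construction A.

Let $d\ge3$. By Proposition 1, the functions of $h$ whose polynomials have degree at most $d$ form the span of $1$ and $F$. This space is defined by rational linear equations that depend only on $d$ and on the map $S\mapsto h(S)$. Up to renaming points, the number of such maps is bounded. So the space contains a nonconstant polynomial with bounded integer coefficients. By Lemma 3, $F_1$ is a multiple of $|x|$, a contradiction.

Let $d=2$. The polynomial $\theta_2F-LF$ vanishes on all subsets of $J$, so it is zero. By (2),
$$(n-2)F_1=-(w-1)\partial F_2,\qquad 2(n-1)u_0=-w\,\partial F_1.$$
At $S=J$ we have $\partial F_1=F_1$ and $\partial F_2=2F_2$. It follows that
$$F(J)=u_0\,\frac{(n-w)(n-w-1)}{w(w-1)}.$$
Since $u_0=\max F>0$, we get $n=2w$ and $F_1=-\frac12\partial F_2$. Consequently there are symmetric weights $\kappa_{ab}$ with
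$$q(S):=\frac{u_0-F(S)}{\delta}=\frac12\sum_{a\in S,\ b\in J\setminus S}\kappa_{ab}.$$
Here $q=0$ on $C_0$ and $q=1$ on $C_1$. We have $\kappa_{ab}=q(\{a\})+q(\{b\})-q(\{a,b\})$. The weights at a point sum to $2$ if it lies in $A$, and to $0$ otherwise. Weights with both ends outside $A$ are nonpositive.

*Case a: $\rho=1$.* The weights lie in $\{1,2\}$, $\{0,1\}$ or $\{-1,0\}$, according as two, one or none of their ends are in $A$. Suppose no nonzero weight leaves $A$. Then all weights outside $A$ vanish, and $A$ is a pair of weight $2$ or a triangle of unit weights. This is Construction B.

Otherwise $|A|\le2$ and exactly two unit weights leave $A$. The zero sums outside $A$ force exactly one weight $-1$, which joins their outer ends. This is Construction E.

*Case b: $\rho\ge2$.* Let $a\in A$. A vertex with trace $\{a\}$ has a neighbour in $C_2$, so $h(\{a,a'\})=2$ for some $a'\in A$. By adjacency, $h(\{a,b\})\ge1$ for all $b$. For $b\notin A$ equality holds, so $\kappa_{ab}=0$. All weights outside $A$ then vanish too, and we may take $J=A$.

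A vertex with trace $\{a\}$ has $\gamma_1=w-|A|+1$ neighbours in $C_0$. Suppose some pair has $h=1$. For a vertex with this trace, all neighbours in $C_0$ have traces of size $3$, and each such trace occurs $w-2$ times. So $w-2$ divides $|A|-3$, which forces $|A|=3$. But then $q(S)=q(A\setminus S)=1$ for every pair $S$, contrary to the existence of $a'$.

Thus $h=2$ on all pairs, and the weights are equal. So $q(S)$ is proportional to $|S|(|A|-|S|)$, which gives Construction B. ∎

For covering radius $1$ we can avoid Theorem 2 and obtain a polynomial bound. We use a result of Nisan and Szegedy [15]: a Boolean function of degree at most $d$ on a hypercube has, at any input, at most $2d^2$ disjoint sets of coordinates such that flipping any one set changes the value.

**Theorem 4.** *A CRC in $J(n,w)$ with $\rho=1$ and strength $t\ge2$ has $w\le260(t+1)^6$.*

*Proof.* Put $d=t+1$ and suppose $w>260d^6$. The characteristic function $f$ of the code lies in $V_0+V_d$.

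We claim that for $|S|\le3$ there is a set $O_S$, disjoint from $S$ and of size at most $4d^3$, such that $f$ takes a single value $\tilde f(S)$ on the vertices containing $S$ and missing $O_S$. Start with $O_S=\varnothing$. Suppose the restriction of $f$ to these vertices has degree $k\ge1$. Lemma 1, applied after complementation if necessary, gives $k$ pairs on which its $k$th difference is a nonzero constant. Add these pairs to $O_S$ and repeat.

Assume there are $2d^2+1$ rounds, and take a vertex $x\supseteq S$ missing all their pairs. For each round, remove $k$ points of $x\setminus S$, using different points in different rounds. Some choice of one point from each pair of that round then gives a vertex with value different from $f(x)$. On the cube spanned by all these swaps, this contradicts the result of [15]. The claim follows.

Put $c_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\tilde f(S)$. For $|S|\le2$ and $b\notin O_S$ we have $\tilde f(S\cup b)=\tilde f(S)$. Given a set $P$ of size $k\in\{1,2\}$, define
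$$J_0=P\cup\bigcup_{S\subseteq P}O_S,\qquad J=J_0\cup\bigcup_{S\subseteq P,\ b\in J_0}O_{S\cup b}.$$
Then $|J|\le(16d^3+2)(16d^3+1)<w$, and $c_{P\cup b}=0$ for $b\notin J_0$.

Consider the vertices whose trace on $J$ is contained in $P$. On these vertices and their neighbours, $f$ agrees with $G=\sum_{T\subseteq J,\,|T|\le3}c_Tx_T$. Hence $\theta_dG-LG$ is constant on the subsets of $P$, and (2) gives
$$(d-k)(n+1-d-k)\,c_P=-(w-k)\sum_{b\notin P}c_{P\cup b}. \tag{5}$$

A vertex with empty trace has a neighbour in the other cell, so $c_{\{a\}}=\pm1$ for some $a$. For $P=\{a\}$, the sum in (5) has at most $8d^3$ nonzero terms, each of absolute value at most $2$. With $r_k=(n+1-d-k)/(w-k)$, it follows that $(d-1)r_1$ is an integer not exceeding $16d^3$.

Also, $c_{\{a,a'\}}\in\{\pm1,\pm2\}$ for some $a'$. By (5) for this pair, $2(d-2)r_2$ is an integer. Now (3) gives $w-2\le2(d-1)(d-2)r_1\le32d^4$, a contradiction. ∎

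## 6. CRCs with large covering radius

We first replace $h$ by a Lipschitz function of small degree. The step of extending a polynomial identity from part of the graph resembles the argument used for halved cubes in [13].

**Lemma 4.** *Fix $d$ and $K\ge2d^2$. Let $C$ be a CRC of strength $d-1$ with $\rho$ large. There is a Lipschitz function $H$ of degree at most $d$ such that:*

1. *$H$ has a rise of length $2K$;*
2. *its counts $\beta(x)$ and $\gamma(x)$ are polynomials in $H(x)$ of degree at most $2d$;*
3. *$h$ is a function of $H$.*

*Proof.* The function $h$ has a rise of length $\rho$. By Proposition 2, $u_j=U(j)$ for a nonconstant polynomial $U$ of degree at most $d$. Choose an integer $i\in[3K,\rho-3K]$ at distance at least $\rho/(4d)$ from every complex root of $U'$. Factoring $U'$ shows that $U'(s)/U'(i)\to1$ as $\rho\to\infty$, uniformly in $U$ and in $|s-i|\le3K$.

Fix $v\in C_i$. On the ball of radius $3K$ around $v$ we therefore have
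$$\left|\,h-i-\frac{F-u_i}{U'(i)}\right|<2^{-d-1}.$$
The $(d+1)$th differences of $F$ vanish. So those of $h$ in this ball are integers of absolute value less than $1$, and they vanish too. By Lemma 1, $h$ agrees on the ball with a function $H$ of degree at most $d$.

The function $F-U(H)$ has degree at most $d^2$ and vanishes on the ball, so it is zero. Since $F$ determines $h$, statement 3 follows.

For a transposition $\tau$ of points, put $g(x)=H(x)-H(\tau x)$. Then $g^3-g$ has degree at most $3d$ and vanishes on the ball of radius $3K-1$. So it is zero, and $H$ is Lipschitz.

A path through $v$ from $C_{i-K}$ to $C_{i+K}$ of length $2K$ gives a rise of $H$. The identities
$$\gamma-\beta=LH,\qquad\gamma+\beta=2H\,LH-L(H^2)$$
show that $\beta$ and $\gamma$ have degree at most $2d$. On the ball of radius $3K-1$ we have $\beta(x)=\beta_{h(x)}$, and this ball contains the cube spanned by the path. By Proposition 2, there is a polynomial $p$ of degree at most $2d$ with $\beta_j=p(j)$ for $|j-i|\le K$.

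Thus $\beta-p(H)$ vanishes on the ball of radius $K$. Its degree is at most $2d^2\le K$, so it is zero. The same argument applies to $\gamma$. ∎

**Lemma 5.** *If $K$ is large in terms of $d$, then, up to sign and an additive constant, $H$ is the function of Construction A, C or D.*

*Proof.* Note that $w\ge2K$. By Lemma 2, write $H=\sum c_Sx_S$ as an $m$-sparse polynomial, where $m$ depends only on $d$. Put $p_a=\partial H/\partial x_a$. If $a$ and $b$ are not linked, the swap from $a$ to $b$ changes $H$ by $p_b-p_a$. Distances between points are measured in the graph of links.

*Step 1: we may assume $p_c\in\{0,1\}$ on $\{0,1\}^n$ for every $c$.* Let $x,y$ be the rise, and put $P=x\setminus y$ and $Q=y\setminus x$. For unlinked $a\in P$ and $b\in Q$ we have $p_b(x)-p_a(x)=1$. As $K$ is large, it follows that $p_a(x)=\sigma$ on $P$ and $p_b(x)=\sigma+1$ on $Q$, for one bounded integer $\sigma$.

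Given $c$, choose $a\in P$ and $b\in Q$ at distance at least $3$ from $c$. Any value of $p_c$ occurs together with $p_a=\sigma$ at a vertex containing $a$ and missing $c$. Since $H$ is Lipschitz, $|p_c-\sigma|\le1$. Likewise $|p_c-\sigma-1|\le1$.

Now subtract $\sigma(|x|-w)$ from $H$ and drop the constant term. The replacement $H\mapsto|x|-H$ preserves this normalization.

*Step 2: $H\in V_0+V_e$, where $e=\deg H$.* Choose $2d+1$ disjoint swaps from $P$ to $Q$ with no two of their points linked. By (1), all second differences of $LH$ on the resulting cube vanish. But $LH=\gamma-\beta$ is a polynomial in $H$ of degree at most $2d$. This polynomial is therefore affine, which proves the claim.

If $e=1$, Step 1 gives Construction A. Assume $e\ge2$.

*Step 3: $H_2\neq0$ and $e\le3$.* Let $j\ge2$ be least with $H_j\ne0$. If $|S|=j$ and $a\in S$, then $p_a(\varnothing)=c_{\{a\}}$ and $p_a(S\setminus a)=c_{\{a\}}+c_S$. So $c_S\ne0$ implies $c_S=1-2c_{\{a\}}$.

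Hence all monomials of $H_j$ through a given point have the same sign, and no cancellation occurs in $\partial H_j$. If $j\ge3$, then (2) with $k=j-1$ gives $H_{j-1}\ne0$, a contradiction. So $j=2$, and Lemma 3 gives $e\le3$.

*Step 4: $e\ne3$.* Suppose $e=3$. By Lemma 3 all $c_{\{a\}}$ are equal. Replacing $H$ by $|x|-H$ if necessary, assume $H_1=0$. By Step 3, $H_2$ counts the edges of a graph inside $x$. Using (2) with $k=1,2$, we get
$$\partial H_2=r|x|,\qquad\partial H_3=-\mu H_2,\qquad r\ge1,\quad \mu=\frac{n-4}{w-2}\ge2.$$
So every point lies on an edge, and every edge lies in a triple $T$ with $c_T\ne0$.

Put
$$X=\sum_ax_ap_a=3H-H_2,\qquad Y=\sum_b(1-x_b)p_b=rw-\mu H_2-X.$$
An unlinked ordered pair $(a,b)$ contributes $x_a(1-p_a)(1-x_b)p_b$ to $\beta$. Summed over all pairs, these terms give $(w-X)Y$. Therefore
$$\beta=(3H-H_2)\bigl(3H+(\mu-1)H_2\bigr)+N, \tag{6}$$
where $N$ consists of $wY-rwX$ and the corrections for linked pairs. Each term of $N$ depends on a set of points of diameter at most $3$.

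Take a triple $T$ with $c_T\ne0$. Since $H_1=0$, Step 1 gives $H(T)\in\{0,1,2\}$. Let $S$ consist of $T$ and one point not linked to it. Let $S'$ consist of four points that span exactly $H(T)$ disjoint edges and have no other links among them. Then
$$H(S')=H(S),\qquad H_2(S')-H_2(S)=c_T.$$

Choose two such pairs $(S_1,S_1')$ and $(S_2,S_2')$ at distance more than $3$ from each other. Choose a set $Z$ of $w-8$ further points linked to neither. Consider the four vertices formed by $Z$, one of $S_1,S_1'$, and one of $S_2,S_2'$.

The function $H$ is constant on them, and so $\beta$ is constant too. The alternating sum of $N$ over them is zero. By (6), the alternating sum of $\beta$ is $-2(\mu-1)c_{T_1}c_{T_2}\ne0$, a contradiction.

*Step 5: $e=2$.* Each $p_a$ is affine and $\{0,1\}$-valued, so it depends on at most one variable. Thus the links form a matching, and each linked pair is of the first or second kind in the sense of Section 4.

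By Lemma 3, the number $(n-2)c_{\{a\}}+(w-1)\sum_bc_{\{a,b\}}$ does not depend on $a$. It equals $w-1$ on pairs of the first kind, $n-w-1$ on pairs of the second kind, and $0$ or $n-2$ on unmatched points. So the matching is perfect, and both kinds occur only if $n=2w$.

Let there be $m_i$ pairs of kind $i$. Replacing $H$ by $|x|-H$ interchanges the kinds, so assume $m_1\ge m_2$. If $m_2\ge2$, take vertices with $(f_1,z_1,f_2,z_2)$ equal to $(1,1,0,0)$ and $(2,2,1,1)$. Both have $H=m_2+1$, but by (4) their values of $\beta$ differ by $2$. Hence $m_2\le1$, which gives Construction C or D. ∎

**Theorem 5.** *For every $d$ there is $\rho_0$ such that, in any Johnson graph, every CRC of strength $d-1$ with $\rho>\rho_0$ is obtained by Construction A, B, C or D.*

*Proof.* Take $H$ as in Lemmas 4 and 5, with levels $0,\dots,R$ and parameters $\beta'_j,\gamma'_j$. The formulas of Section 4 show that $\beta'_j$ is strictly decreasing. Let level $j$ lie in the cell $C_{\pi(j)}$.

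If $0<\pi(j)<\rho$, then $0<j<R$ and the two adjacent levels lie in $C_{\pi(j)-1}$ and $C_{\pi(j)+1}$. If $\pi(j)\in\{0,\rho\}$, then some adjacent level lies in another cell. So the sequence $\pi(0),\dots,\pi(R)$ consists of strictly monotone runs between $0$ and $\rho$ in alternating directions. Consecutive runs either share a term or meet in two equal terms.

As $\rho\ge2$, two runs in the same direction would give two levels with equal $\beta'$. So there are at most two runs. If there is one, the cells are the levels of $H$.

If there are two, the cells are the levels of $\min(H,R-H)$. Comparing levels $1$ and $R-1$ gives $\gamma'_1=\beta'_{R-1}$. In Constructions C and D this is impossible, because $4$ divides $\gamma_1'$ while $\beta'_{R-1}\in\{2,6\}$. In Construction A it reads
$$n-w-|A|=\bigl|w-|A|\bigr|.$$
So $n=2w$ or $n=2|A|$, which is Construction B. ∎

## 7. The classification of CRCs of bounded strength in $J(n,w)$

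Table 1 collects the families of Section 4.

**Table 1.** The CRCs of bounded strength for large $w$.

| Construction | Condition | Covering radius | Strength |
|---|---|---|---|
| A | none | $\min(w,\lvert A\rvert)$ | 0 |
| B | $n=2w$ or $n=2\lvert A\rvert$ | $\lfloor\min(w,\lvert A\rvert)/2\rfloor$ | 1 |
| C | $n$ even | $\lfloor w/2\rfloor$ | 1 |
| D | $n=2w$ | $\lfloor (w-1)/2\rfloor$ | 1 |
| E | $n=2w$ | $1$ | 1 |

**Theorem 6.** *For every $t\ge1$ there is $w_0(t)$ with the following property. For $w\ge w_0(t)$ and $n\ge2w$, a code in $J(n,w)$ is completely regular of strength at most $t$ if and only if it is obtained by one of Constructions A–E. In particular:*

1. *A CRC of strength $t\ge2$ has $w<w_0(t)$, whatever $n$ and its covering radius are.*
2. *For $w\ge w_0(1)$, the CRCs of strength $1$ are exactly those of Constructions B–E, and they exist if and only if $n$ is even.*

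*Proof.* For each $d\le t+1$, take $\rho_0$ from Theorem 5 and apply Theorem 3 with this $\rho_0$. The converse and the strengths are given by Proposition 3. ∎

**Remark.** The first statement cannot be extended to a bound on $n$. A simple $t$-$(n,t+1,\lambda)$ design that is not complete is a CRC with $\rho=1$, and such designs exist for every $t$ and infinitely many $n$ [16]. Apart from Theorem 4, we have not estimated $w_0(t)$. The classification below this threshold remains open.
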